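\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\numberwithin{figure}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\VC}{\textsf{VC-SNDP}}
\newcommand{\EC}{\textsf{EC-SNDP}}
\newcommand{\Elem}{\textsf{Elem-SNDP}}
\newcommand{\PB}{\textsf{Path Blocking}}
\newcommand{\MM}{\textsf{MMSA}$_3$}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\toll}{\operatorname{toll}}

\title{Almost-Polynomial Hardness of Vertex-Connectivity\\ Network Design in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

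\begin{document}
\maketitle

\begin{abstract}
We study vertex-connectivity survivable network design (\VC) in planar graphs. Given a weighted graph on $n$ nodes and requirements $r(uv)\le k$, the task is to find a cheapest subgraph with $r(uv)$ internally disjoint paths between each pair $uv$. Chekuri, Ene and Vakilian showed that planarity improves the approximability of node-weighted survivable network design, and asked whether a dependence on $k$ is needed in planar graphs. We show that for vertex connectivity it is. For some constant $C$, planar \VC{} is NP-hard to approximate within $n^{1/(\log\log n)^C}$, and hence within $2^{\log^{1-\varepsilon}k}$ for every fixed $\varepsilon>0$. This holds for edge weights, for node weights and for unit weights, even if all requirements lie in $\{0,k\}$. Under the Sliding Scale Conjecture the factor becomes $n^{\Omega(1)}$. Unconditionally, the standard LP relaxation has integrality gap $n^{\Omega(1)}$ in planar graphs. The proofs rest on a reduction that encodes an arbitrary Label-Cover-type instance in the shortest paths of a planar graph and loses only a factor of two.
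\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{survivable network design problem} we are given an undirected graph $G=(V,E)$, weights on its edges or nodes, and an integer requirement $r(uv)$ for every pair of nodes. We seek a subgraph of least weight in which each pair $uv$ is joined by $r(uv)$ disjoint paths. The paths are edge-disjoint in \EC{} and internally node-disjoint in \VC. In the intermediate problem \Elem{} they may share only designated reliable nodes, which include all terminals. Throughout, $n=|V|$ and $k=\max_{uv}r(uv)$.

With edge weights, \EC{} and \Elem{} have $2$-approximations \cite{Jain,FJW}. Vertex connectivity is much harder. Kortsarz, Krauthgamer and Lee \cite{KKL} ruled out a ratio of $2^{\log^{1-\varepsilon}n}$ unless NP has quasi-polynomial time algorithms. Chakraborty, Chuzhoy and Khanna \cite{CCK} proved hardness and integrality gaps of $k^{\Omega(1)}$; see also \cite{Laekhanukit,Manurangsi}. On the positive side, Chuzhoy and Khanna \cite{CK} gave an $O(k^3\log n)$-approximation.

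\medskip\noindent\textbf{Planar graphs:}
These lower bounds copy the constraint graph of a Label Cover instance into the network, and so their graphs are far from planar. For many network design problems planarity does remove the obstacles found in general graphs. Edge-weighted Steiner tree and Steiner forest have approximation schemes \cite{BKM,BHM}. Their node-weighted versions, which are as hard as Set Cover in general, have constant-factor approximations \cite{DHK14}. Chekuri, Ene and Vakilian \cite{CEV} carried the latter result to higher connectivity. In planar and minor-closed families they obtained a ratio of $O(k)$ for node-weighted \EC{} and \Elem, a constant for \VC{} with $k\le2$, and $O(k^4\log n)$ for general \VC; see Table~\ref{tab}. They closed by asking whether \EC{} and other node-weighted network design problems have constant-factor approximations in planar graphs, or whether the ratio has to grow with $k$. To our knowledge, no super-constant lower bound was known for planar \VC.

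\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllll}
\toprule
&\multicolumn{2}{c}{\textbf{Edge weights}}&\multicolumn{2}{c}{\textbf{Node weights}}\\
&General&Planar&General&Planar\\
\midrule
\EC, \Elem&$2$&$2$&$O(k\log n)$&$10k$\\
\VC, $k\le 2$&$2$&$2$&$O(\log n)$&$13$\\
\VC&$O(k^3\log n)$&$O(k^3\log n)$&$O(k^4\log^2n)$&$O(k^4\log n)$\\
\midrule
Hardness of \VC&$2^{\log^{1-\varepsilon}n}$ \cite{KKL}&$n^{1/(\log\log n)^C}$&$2^{\log^{1-\varepsilon}n}$ \cite{KKL}&$n^{1/(\log\log n)^C}$\\
\bottomrule
\end{tabular}
\caption{The first three rows are the approximation ratios listed in \cite{CEV}. The planar entries of the last row are proved here, and they apply to general graphs as well.}
\label{tab}
\end{table}

\subsection{Our Results}

We show that the Label Cover barrier for \VC{} persists in planar graphs.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that \VC{} in planar graphs is NP-hard to approximate within $n^{1/(\log\log n)^C}$. If the Sliding Scale Conjecture holds, it is NP-hard to approximate within $n^\delta$ for some constant $\delta>0$. Both statements hold for edge weights and for node weights, even when all requirements are in $\{0,k\}$, every node is in at most one demand pair, and either
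\begin{enumerate}[(a)]
\item all weights are in $\{0,1\}$, and the subgraph of weight zero already has $k-1$ disjoint paths for every demand pair; or
\item all weights are equal to one.
\end{enumerate}
\end{theorem}

A feasible instance has $k<n$. We therefore get the following answer, for vertex connectivity, to the question of \cite{CEV}. It extends to every graph family that contains the planar graphs.

\begin{corollary}
Unless $\mathrm P=\mathrm{NP}$, planar \VC{} has no polynomial-time approximation with ratio $2^{\log^{1-\varepsilon}k}\cdot(\log n)^{O(1)}$ for any fixed $\varepsilon>0$. If moreover the Sliding Scale Conjecture holds, the ratio $k^{o(1)}(\log n)^{O(1)}$ is impossible too.
\end{corollary}

For the standard LP relaxation we obtain a polynomial lower bound with no assumption.

\begin{theorem}\label{thm:gap}
There is a constant $\delta>0$ and an infinite family of planar \VC{} instances, with edge weights or with node weights, on which the standard LP relaxation has integrality gap at least $n^\delta\ge k^\delta$.
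\end{theorem}

The proofs go through a problem that we call \PB. Given pairs of vertices on the outer face of a plane graph, it asks for the fewest edges from a permitted set that together meet every shortest path of every pair (Definition~\ref{def:pb}). The hardness factors of Theorem~\ref{thm:main} hold for this problem too.

\subsection{Overview of Technical Ideas and Contribution}

Cuts in a planar graph are cycles in its dual, and buying an edge makes a dual edge longer. Raising the connectivity of a pair by one thus means lengthening all shortest cycles that separate the pair. For edge connectivity these cycles can be uncrossed. For vertex connectivity a terminal has two roles: cycles of its own demand must avoid it, while cycles of other demands may pass through it at unit cost. Each demand therefore sees the dual graph with two places closed off. We show that these two closures can steer the shortest cycle through \emph{any} prescribed pair of boundary vertices of an arbitrary plane graph. This reduces \PB{} to planar \VC.

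The main step is to prove that \PB{} is hard. We start from \MM, the problem of satisfying a list of monotone DNF formulas with few true variables. The incidence structure of such an instance cannot be drawn in the plane, and we make no attempt to draw it. Instead we put a \emph{cluster}, holding one copy of every variable, at each point of a large integer box. Each formula gets its own set of slopes. Along every lattice line with one of these slopes we draw a thin network. A path through this network reads the terms of the formula in order, at clusters of its choice, and it is blocked if it meets a purchased variable. The networks of different lines cross each other many times. Edge lengths derived from a strictly convex function of the slope ensure that no shortest path turns at such a crossing.

Buying the same satisfying assignment in every cluster blocks all paths. The difficulty is that a solution may treat different clusters differently. Planarity lets a line read only one term at each cluster, so a solution could try to satisfy a formula only at the places where it matters. We choose the term that is read with an explicit hash function of the slope and the position. A second-moment argument then shows that every feasible solution satisfies all formulas in at least half of the clusters. The cheapest such cluster is a good solution to the original instance.

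\medskip\noindent\textbf{Other related work:}
Several ingredients have precedents. Lattice lines in many directions are used to build unique shortest paths in lower bounds for distance preservers \cite{CE}. Carefully weighted grids encode dense data in planar distances in \cite{AD}. A path with exits of graded length, in which a deleted edge selects the exit, is a standard device in lower bounds for replacement paths \cite{HSB}, including the case of two failures \cite{CDWX}. Our hash function is the inner-product extractor, and we analyze it with Lindsey's lemma \cite{CG}. Almost-polynomial hardness in planar graphs is known for the routing problem of maximizing the number of pairs joined by node-disjoint paths \cite{CKN}. Interdiction of shortest paths in general graphs is studied in \cite{Lee}. For planar network design with small requirements there are approximation schemes, for instance \cite{BK,NTZ}; the second of these papers also proves NP-hardness of planar edge-connectivity augmentation.

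\medskip\noindent\textbf{Organization:}
Section~\ref{sec:prelim} defines the problems and collects two facts about planar graphs. Section~\ref{sec:vc} reduces \PB{} to \VC. Section~\ref{sec:pb} contains the reduction from \MM{} to \PB, whose key lemma is proved in Section~\ref{sec:key}. Section~\ref{sec:final} derives the main theorems, and Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prelim}

A \emph{demand pair} is a pair with positive requirement. We use the flow form of the standard LP relaxation of \VC; by the max-flow min-cut theorem it is equivalent to the biset form. It has a variable $x_a\in[0,1]$ for every node and edge $a$, and minimizes the total weight $\sum_a w(a)x_a$. For each demand pair $uv$ there must be a $u$--$v$ flow of value $r(uv)$ that sends at most $x_a$ through every edge $a$ and every node $a\notin\{u,v\}$.

\begin{definition}[\MM]
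An instance of depth-three Minimum Monotone Satisfying Assignment has variables $1,\dots,\nu$ and constraints $0,\dots,m-1$. Constraint $c$ is a list of non-empty sets of variables $T_{c,1},\dots,T_{c,D}$, called \emph{terms}. A set $X$ of variables \emph{satisfies} $c$ if it contains one of these terms. A \emph{solution} is a set that satisfies every constraint, and the goal is a solution of minimum size.
\end{definition}

Terms and constraints may be repeated, so we assume that $m$ and $D\ge2$ are powers of two. The problem is equivalent to Red-Blue Set Cover \cite{CMV}. The next theorem follows from the argument of Dinur and Safra \cite{DS} and the PCP of Dinur, Harsha and Kindler \cite{DHK15}. Appendix~\ref{app} gives the short derivation and states the Sliding Scale Conjecture of \cite{BGLR}.

\begin{theorem}\label{thm:mmsa}
There is a constant $C_0$ such that \MM{} on inputs of size $N$ is NP-hard to approximate within $N^{1/(\log\log N)^{C_0}}$. Under the Sliding Scale Conjecture it is NP-hard to approximate within $N^{\delta_0}$ for some constant $\delta_0>0$.
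\end{theorem}

\begin{definition}[\PB]\label{def:pb}
An instance consists of a connected graph $R_0$ drawn without crossings in a closed disk, non-negative integer edge lengths, a set of edges called \emph{switches}, and a list of triples $(p,p',\Delta)$. In each triple, $p\ne p'$ are vertices on the boundary of the disk and $\Delta$ is an integer with $0\le\Delta\le\dist(p,p')$. Numbers are written in unary. A $p$--$p'$ path of length exactly $\Delta$ is a \emph{tight path} of the triple. A set $Z$ of switches is \emph{feasible} if it meets every tight path of every triple. The goal is a feasible set of minimum size.
\end{definition}

We need the following form of planar duality. A minimum over the empty set is $\infty$.

\begin{proposition}\label{prop:dual}
Let $R$ be a connected plane graph with non-negative edge lengths and outer face $f$. Let $h=uu'$ and $h'$ be distinct edges that separate $f$ from bounded faces $g$ and $g'$, respectively. For a set $A$ of faces, let $\partial A$ be the set of edges with exactly one side in $A$. Then $\dist_{R-h-h'}(u,u')$ is the minimum length of $\partial A\setminus\{h\}$ over all $A$ with $g\in A$ and $f,g'\notin A$.
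\end{proposition}
\begin{proof}
For such a set $A$, the subgraph $\partial A$ has even degrees, contains $h$ and avoids $h'$. Hence it contains a cycle through $h$ that avoids $h'$. Conversely, a $u$--$u'$ path in $R-h-h'$ forms a cycle with $h$. The set $A$ of faces inside this cycle contains $g$ and contains neither $f$ nor $g'$, and $\partial A$ is the cycle.
\end{proof}

\begin{proposition}\label{prop:grid}
Let $A$ and $A'$ be disjoint sets of equal size in the first row of a square grid. Then the grid contains $|A|$ node-disjoint paths from $A$ to $A'$.
\end{proposition}
\begin{proof}
A set of fewer than $|A|$ nodes misses some column that meets $A$, some column that meets $A'$, and some row. So it does not separate $A$ from $A'$, and Menger's theorem applies.
\end{proof}

\section{From Path Blocking to VC-SNDP}\label{sec:vc}

This section proves the following theorem.

\begin{theorem}\label{thm:vc}
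From an instance of \PB{} one can construct in polynomial time a simple planar graph $G$, an integer $k$, and disjoint demand pairs with requirement $k$. Some nodes of degree two in $G$ are \emph{link nodes}, and each belongs to a different switch. For a set $Z$ of switches, let $G_Z$ be $G$ without the link nodes of the switches outside $Z$. Then:
\begin{enumerate}[(i)]
\item $G_Z$ meets all requirements if and only if $Z$ is feasible.
\item $G_\emptyset$ has $k-1$ internally disjoint paths for every demand pair.
\item If every tight path contains at least $D$ switches, then the LP is satisfied by the vector that is $1/D$ on link nodes and their edges and $1$ elsewhere.
\end{enumerate}
\end{theorem}

\subsection{Selecting a Pair by Deleting Two Edges}

List the endpoints of all triples in clockwise order around the disk as $z_1,\dots,z_N$. A vertex is listed once for each triple in which it occurs. Each triple then corresponds to a pair of indices $i<j$, and these pairs partition $\{1,\dots,N\}$. Put $z_{N+1}=z_N$, and let $W$ be $N$ plus the largest $\Delta$.

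Draw a path $u_1u_2\cdots u_{N+1}$, the \emph{highway}, clockwise around the outside of the disk. Its edges $h_l=u_lu_{l+1}$ have length one. Join each $u_l$ to $z_l$ by a \emph{toll edge} of length
\[
\toll(l)=(N+2-l)\,W .
\]
Call the resulting plane graph $R$, and its outer face $f$. Since $R_0$ is connected, each $h_l$ lies on a cycle, and so it separates $f$ from a bounded face $g_l$. For the triple $(z_i,z_j,\Delta)$ with $i<j$, define
\[
\theta_{ij}=\toll(i)+\toll(j)+(j-i-1)+\Delta .
\]

\begin{lemma}\label{lem:toll}
Every $u_i$--$u_{i+1}$ path in $R-h_i-h_j$ has length at least $\theta_{ij}$. The paths of length exactly $\theta_{ij}$ are those that consist of toll edge $i$, a tight path of the triple, toll edge $j$, and the highway from $u_j$ back to $u_{i+1}$.
\end{lemma}
\begin{proof}
The path has to leave the piece $u_1\cdots u_i$ of the highway, and it has to enter the piece $u_{i+1}\cdots u_j$. So it uses a toll edge with index at most $i$ and one with index in $\{i+1,\dots,j\}$. Tolls are positive multiples of $W$ and strictly decrease with the index. Unless the toll edges on the path are exactly $i$ and $j$, their total length is at least $\toll(i)+\toll(j)+W>\theta_{ij}$. If they are exactly $i$ and $j$, the path consists of these two edges, a $z_i$--$z_j$ path in $R_0$, and $j-i-1$ highway edges. The lemma follows because $\dist_{R_0}(z_i,z_j)\ge\Delta$.
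\end{proof}

\subsection{The Network}

Let $k=2+\max\theta_{ij}$. For each triple with indices $i<j$, set
\[
\rho_i=k-1-\theta_{ij}\ge1,\qquad \rho_j=k .
\]
We first build a plane multigraph $H$ from the dual of $R$. The dual vertices, which are the faces of $R$, are called \emph{hubs}.
\begin{itemize}
\item For each edge of $R$ outside the highway, replace its dual edge by as many parallel edges as its length. If it is a switch, add one further parallel edge, called its \emph{link}. Discard all loops; they lie in no cut.
\item For each highway edge $h_l$, replace its dual edge by a new node $v_l$, a \emph{terminal}. Join $v_l$ to $g_l$ by $k$ parallel edges and to $f$ by $\rho_l$ parallel edges.
\end{itemize}
To obtain $G$, replace every hub of degree $d$ by a $d\times d$ grid. Attach the edges of the hub, in their cyclic order, to distinct nodes of the first row. Finally subdivide each link by a link node. The graph $G$ is simple and planar and has polynomial size. Each triple gives the demand pair $v_iv_j$, with requirement $k$.

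\subsection{Proof of Theorem~\ref{thm:vc}}

Fix a triple with indices $i<j$. Let $H^{ij}$ be obtained from $H$ by replacing each terminal $v_l$ with $l\notin\{i,j\}$ by a single edge $g_lf$. Let $H^{ij}_Z$ be the subgraph that keeps only the links of the switches in $Z$.

\begin{lemma}\label{lem:lift}
The maximum number of internally disjoint $v_i$--$v_j$ paths in $G_Z$ equals the maximum number of edge-disjoint $v_i$--$v_j$ paths in $H^{ij}_Z$.
\end{lemma}
\begin{proof}
Take internally disjoint paths in $G_Z$, contract the grids and suppress the link nodes. Each other terminal $v_l$ is visited at most once in total. We replace this visit by the edge $g_lf$, or delete it if it returns to the hub from which it came. This gives edge-disjoint walks in $H^{ij}_Z$.

Conversely, take edge-disjoint paths in $H^{ij}_Z$ and orient them from $v_i$ to $v_j$. If one of them uses an edge that replaced a terminal $v_l$, route it through $v_l$. In each grid, the nodes at which paths enter and those at which paths leave are disjoint subsets of the first row, of equal size. Join them by disjoint paths using Proposition~\ref{prop:grid}. In the resulting directed subgraph of $G_Z$, no edge enters $v_i$ or leaves $v_j$, and every other node has in-degree equal to out-degree and at most one. It therefore contains as many internally disjoint $v_i$--$v_j$ paths as there are edges leaving $v_i$.
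\end{proof}

\begin{lemma}\label{lem:cut}
Assign a number $y_e\in[0,1]$ to each switch $e$. Give the link of $e$ capacity $y_e$ and all other edges of $H^{ij}$ capacity one, and let $\lambda$ be the capacity of a minimum $v_i$--$v_j$ cut. Let $d_y$ be the $u_i$--$u_{i+1}$ distance in $R-h_i-h_j$ after each switch $e$ is lengthened by $y_e$. Then $\min\{k,\lambda\}=\min\{k,\rho_i+d_y\}$.
\end{lemma}
\begin{proof}
Consider a cut, and let $A$ be the set of hubs on the side of $v_i$. If $g_i\notin A$, $g_j\in A$ or $f\in A$, the cut contains $k$ parallel edges at $v_i$ or $v_j$. Otherwise its capacity is $\rho_i$ plus the modified length of $\partial A\setminus\{h_i\}$. Now apply Proposition~\ref{prop:dual}.
\end{proof}

Let $y$ be the indicator vector of $Z$. By Lemma~\ref{lem:toll} we have $d_y\ge\theta_{ij}$, and $d_y\ge\theta_{ij}+1$ holds exactly when $Z$ meets all tight paths of the triple. Since $\rho_i+\theta_{ij}=k-1$, Lemmas~\ref{lem:lift} and~\ref{lem:cut} give (i) and (ii).

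For (iii), let $y_e=1/D$ for all $e$. The original lengths are integers, and a path of original length $\theta_{ij}$ contains at least $D$ switches. Hence $d_y\ge\theta_{ij}+1$. By Lemma~\ref{lem:cut}, $H^{ij}$ carries an acyclic $v_i$--$v_j$ flow of value $k$ that sends at most $1/D$ along each link. Orient the edges along this flow and delete the unused ones. By the integrality of flow polytopes, the flow is a convex combination of $0$--$1$ flows of value $k$. Lemma~\ref{lem:lift} turns each of them into $k$ internally disjoint paths in $G$ that use no additional links. The same convex combination of these path systems is the flow required by the LP. \qed

\section{Hardness of Path Blocking}\label{sec:pb}

We now prove our main technical result.

\begin{theorem}\label{thm:pb}
From an instance of \MM{} with $D$ terms per constraint one can construct in polynomial time an instance of \PB{} and a positive integer $K$ such that:
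\begin{enumerate}[(i)]
\item Every solution $X$ yields a feasible set of at most $K|X|$ switches.
\item From every feasible set $Z$ one can compute in polynomial time a solution of size at most $2|Z|/K$.
\item Every tight path contains exactly $D$ switches.
\end{enumerate}
\end{theorem}

\subsection{The Construction}

We use the parameters
\[
B=8mD,\qquad q=B^4,\qquad L=Bq,\qquad S=mq^2,\qquad M=SL .
\]
The \emph{clusters} are the points of the box $P=\{0,\dots,L-1\}\times\{0,\dots,M-1\}$, and $K=|P|$. The first coordinate of a cluster is its \emph{column}. The columns are divided into $B$ \emph{blocks} of $q$ consecutive columns each.

\medskip\noindent\textbf{Lines and labels.}
A \emph{line} is a function $\ell(x)=y_0+\sigma x$ with slope $\sigma\in\{0,\dots,S-1\}$ and intercept $y_0\in\{-M,\dots,M-1\}$. Each cluster lies on exactly one line of each slope. Write the slope of $\ell$ and a column $j$ as
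\[
\sigma=cq^2+aq+b,\qquad j=\beta q+t,\qquad\text{where } 0\le a,b,t<q .
\]
We say that $\ell$ \emph{belongs to} constraint $c$. Fix any identification of $\{0,\dots,q-1\}$ with the field $\mathbb F_q$, and of $\{1,\dots,D\}$ with $\mathbb F_2^{\log_2D}$. Fix a surjective $\mathbb F_2$-linear map $\pi:\mathbb F_q\to\mathbb F_2^{\log_2D}$. The \emph{label} of column $j$ on $\ell$ is
\[
\pi(a\cdot b\cdot t)\in\{1,\dots,D\},
\]
where the product is taken in $\mathbb F_q$. The label names the term of $c$ that $\ell$ reads in this column.

\medskip\noindent\textbf{The network of a line.}
Let $\eta=1/(8(\nu+2D))$. The \emph{copy} of variable $e$ in cluster $(j,y)$ is the point $(j,y+e\eta)$. A line $\ell$ that belongs to $c$ has $D+1$ \emph{rows}, numbered $0,\dots,D$. Each row is a polygonal curve from $x=-\frac12$ to $x=L-\frac12$ that bends only at multiples of $\frac12$. Row $r$ has height $\ell(x)+r\eta$ at $x=j\pm\frac12$. In a column $j$ with label $i$, it has height
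\[
\ell(j)+(r-D)\eta\quad\text{if } r<i,\qquad\qquad \ell(j)+(\nu+r)\eta\quad\text{if } r\ge i .
\]
If $(j,\ell(j))\in P$, we add two segments for each $e\in T_{c,i}$. The first goes from row $i-1$ at $x=j-\frac12$ to the copy of $e$ in this cluster. The second goes from that copy to row $i$ at $x=j+\frac12$. See Figure~\ref{fig}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=3.2,yscale=0.33]
\foreach \r/\h in {0/-4,1/-3,2/5,3/6,4/7}{
 \draw (-1,\r)--(0,\h)--(1,\r);
 \node[left] at (-1,\r) {\scriptsize row $\r$};
 \node[right] at (1,\r) {\scriptsize row $\r$};}
\foreach \e in {1,3}{\draw[very thick] (-1,1)--(0,\e)--(1,2);}
\foreach \e in {1,2,3}{\node[circle,fill,inner sep=1.6pt] at (0,\e) {};}
\node at (-1,-5.3) {\scriptsize $j-\frac12$};
\node at (0,-5.3) {\scriptsize $j$};
\node at (1,-5.3) {\scriptsize $j+\frac12$};
\end{tikzpicture}
\caption{A column with label $2$, for $D=4$, $\nu=3$ and $T_{c,2}=\{1,3\}$. Heights are measured from the line and magnified. The dots are the copies in the cluster.}
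\label{fig}
\end{figure}

All these points lie at an offset between $-D\eta$ and $(\nu+D)\eta$ from the line, and this range has length $\frac18$. The drawing therefore has the following properties.
\begin{enumerate}[(P1)]
\item Every segment of a line with slope $\sigma$ has width $\frac12$ and slope within $\frac14$ of $\sigma$. We say that it has \emph{type} $\sigma$. Two segments of different types meet in at most one point.
\item The networks of distinct lines with the same slope are disjoint.
\item Segments of the same line meet only at common endpoints, since in each strip of width $\frac12$ their left and right endpoints appear in the same weak order.
\item No row passes through a copy, since rows avoid the offsets $\eta,\dots,\nu\eta$ in every column.
\end{enumerate}

Let $p_\ell$ be the left end of row $0$ and $p'_\ell$ the right end of row $D$. A \emph{route} of $\ell$ is a left-to-right path from $p_\ell$ to $p'_\ell$ along segments of $\ell$. A route can change rows only by going from row $i-1$ to row $i$ through a copy. So routes correspond exactly to the following choices: clusters on $\ell$ in columns $j_1<\dots<j_D$ with labels $1,\dots,D$ in this order, together with a variable of $T_{c,i}$ in the $i$-th cluster for each $i$.

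\medskip\noindent\textbf{Edge lengths.}
Superimpose the networks of all lines, and make every endpoint and every crossing point a vertex. This gives a plane graph. By (P1)--(P3) each edge is part of a unique segment, whose type it inherits.

Let $Q=S/\eta$. All endpoints have heights that are multiples of $\eta$. Suppose two segments cross in the strip $[x_0,x_0+\frac12]$, and let $A_0\eta$ and $A_1\eta$ be their height differences at the two sides. They cross at $x=x_0+A_0/(2(A_0-A_1))$. Their slopes differ by at most $S$, so $2|A_0-A_1|\le Q$. Thus the $x$-coordinate of every vertex is a fraction with denominator at most $Q$, and every edge has width at least $Q^{-2}$.

For each slope $\tau\in\{0,\dots,S-1\}$ define the potentials
\[
\Phi_\tau(x,y)=(S^2-\tau^2)x+2\tau y,\qquad \varphi_\tau=\lfloor4Q^2\,\Phi_\tau\rfloor .
\]
An edge of type $\sigma$ with left end $u$ and right end $v$ gets length $\varphi_\sigma(v)-\varphi_\sigma(u)$.

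\begin{lemma}\label{lem:pot}
For such an edge and every $\tau\ne\sigma$ we have $0\le\varphi_\tau(v)-\varphi_\tau(u)<\varphi_\sigma(v)-\varphi_\sigma(u)$.
\end{lemma}
\begin{proof}
Let $\mu$ be the slope of the edge. Along the edge, $\Phi_\tau$ grows at the rate $S^2+\mu^2-(\mu-\tau)^2$ per unit of width. This rate is positive because $|\mu-\tau|<S$, which gives the first inequality. We have $|\mu-\sigma|\le\frac14$ and $|\mu-\tau|\ge\frac34$, so the rate for $\sigma$ exceeds the rate for $\tau$ by at least $\frac12$. The edge has width at least $Q^{-2}$. Hence $4Q^2\Phi_\sigma$ increases along it by at least $2$ more than $4Q^2\Phi_\tau$ does. Rounding changes each of the two increases by less than $1$.
\end{proof}

\medskip\noindent\textbf{Switches and triples.}
Split each copy that lies on some segment into two vertices. One keeps the edges on its left, and the other keeps the edges on its right. Join the two by an edge of length zero. These new edges are the switches. Both halves inherit the potentials of the copy, and the graph remains plane. For each line $\ell$ with slope $\sigma$ we create the triple
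\[
(p_\ell,\,p'_\ell,\,\Delta_\ell),\qquad \Delta_\ell=\varphi_\sigma(p'_\ell)-\varphi_\sigma(p_\ell).
\]
To make the graph connected, join consecutive vertices on $x=-\frac12$ by edges longer than every $\Delta_\ell$. The resulting graph $R_0$ is drawn in a rectangle, with all $p_\ell$ and $p'_\ell$ on its vertical sides. Its size and all its lengths are polynomial in $\nu$, $m$ and $D$.

\begin{lemma}\label{lem:routes}
We have $\dist(p_\ell,p'_\ell)\ge\Delta_\ell$. The tight paths of this triple are exactly the routes of $\ell$, where a route uses the switch of each copy on it.
\end{lemma}
\begin{proof}
A path of length at most $\Delta_\ell$ avoids the long connecting edges. A switch has length zero and does not change $\varphi_\sigma$. Consider a step along any other edge. By Lemma~\ref{lem:pot}, its length is at least the increase of $\varphi_\sigma$, with equality exactly when the edge has type $\sigma$ and is traversed from left to right. Summing over the steps shows that every $p_\ell$--$p'_\ell$ path has length at least $\Delta_\ell$. Equality holds exactly when, switches aside, the path moves from left to right along edges of type $\sigma$. By (P2)--(P4) such a path is a route of $\ell$. It reaches each copy from the left and leaves it to the right, so it uses the switch.
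\end{proof}

\subsection{Analysis of the Reduction}

The analysis depends on the following property of the labels, which we prove in Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
Let $c$ be a constraint, and let $U\subseteq P$ satisfy $|U|>|P|/(2m)$. Then some line that belongs to $c$ contains points of $U$ in columns $j_1<\dots<j_D$ with labels $1,\dots,D$ in this order.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pb}]
Part (iii) is immediate from Lemma~\ref{lem:routes}.

For (i), let $Z$ consist of the switches of all copies of variables in $X$. Then $|Z|\le K|X|$. Consider a line that belongs to $c$, and choose $i$ with $T_{c,i}\subseteq X$. Every route of the line passes through a copy of a variable in $T_{c,i}$, so it meets $Z$. By Lemma~\ref{lem:routes}, $Z$ is feasible.

For (ii), let $Z$ be feasible. For a cluster $z$, let $X_z$ be the set of variables whose copy in $z$ has its switch in $Z$. Then $\sum_z|X_z|=|Z|$. Let $U_c$ be the set of clusters $z$ for which $X_z$ does not satisfy $c$.

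Suppose that $|U_c|>K/(2m)$. Lemma~\ref{lem:key} gives a line of $c$ and clusters $z_1,\dots,z_D\in U_c$ on it, from left to right, with labels $1,\dots,D$. For each $i$, choose a variable in $T_{c,i}\setminus X_{z_i}$. The route through these copies is a tight path that avoids $Z$, a contradiction.

Hence the sets $U_c$ together contain at most $K/2$ clusters. For each of the other clusters, $X_z$ is a solution. The smallest of these solutions has size at most $2|Z|/K$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

A \emph{piece} is a pair consisting of a line that belongs to $c$ and a block. There are $2Mq^2$ such lines, and so there are $2Mq^2B=2q|P|$ pieces. For a piece $J$ and a character $\chi$ of $\mathbb F_2^{\log_2D}$, let $F_\chi(J)$ be the sum of $\chi(\text{label})$ over the points of $U$ on $J$. For the trivial character this is the number of such points, which we denote by $F_1(J)$. We first show that the other sums are small on average.

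\begin{lemma}\label{lem:moment}
For every non-trivial character $\chi$ we have $\sum_JF_\chi(J)^2\le2q^{5/2}|U|$.
\end{lemma}
\begin{proof}
It suffices to prove the bound for the pieces of one block $\beta$, with $U$ replaced by its part in that block. Let $U_t=\{y:(\beta q+t,y)\in U\}$, and let $\mathbf 1_t$ be the indicator function of $U_t$ on $\mathbb Z$. The function $\psi=\chi\circ\pi$ is a non-trivial additive character of $\mathbb F_q$. Index the lines by $a$, $b$ and their height $y$ in column $\beta q$. Letting $y$ range over all integers only adds squares. With $\sigma=cq^2+aq+b$, the sum is therefore at most
\[
\sum_{a,b,y}\Bigl(\sum_t\mathbf 1_t(y+\sigma t)\,\psi(a\cdot b\cdot t)\Bigr)^2=\sum_{t,t'}E_{t,t'},
\]
where
\[
E_{t,t'}=\sum_{a,b,y}\mathbf 1_t(y+\sigma t)\,\mathbf 1_{t'}(y+\sigma t')\,\psi\bigl(a\cdot b\cdot(t\oplus t')\bigr).
\]
Here $\oplus$ is addition in $\mathbb F_q$, and the arguments of the indicators are computed over the integers. Clearly $E_{t,t}=q^2|U_t|$.

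Now let $t\ne t'$. For fixed $a$ and $b$, substitute $w=y+(cq^2+aq)t'+bt$. Then
\[
y+\sigma t=w+(cq^2+aq)(t-t'),\qquad y+\sigma t'=w+b(t'-t).
\]
For fixed $w$, the first indicator thus depends only on $a$, and the second only on $b$. View them as vectors $\xi_w,\zeta_w\in\{0,1\}^q$. Since $t\oplus t'\ne0$, the $\pm1$ matrix $\Psi=\bigl(\psi(a\cdot b\cdot(t\oplus t'))\bigr)_{a,b}$ has orthogonal rows, and so its operator norm is $\sqrt q$. Moreover $\sum_w\|\xi_w\|^2=q|U_t|$ and $\sum_w\|\zeta_w\|^2=q|U_{t'}|$. It follows that
\[
E_{t,t'}=\sum_w\xi_w^{\mathsf T}\Psi\zeta_w\le\frac{\sqrt q}{2}\sum_w\bigl(\|\xi_w\|^2+\|\zeta_w\|^2\bigr)=\frac{q^{3/2}}2\bigl(|U_t|+|U_{t'}|\bigr).
\]
Summing over all $t$ and $t'$ gives at most $(q^2+q^{5/2})\sum_t|U_t|$.
\end{proof}

Suppose that no line is as in Lemma~\ref{lem:key}. We show that $|U|\le|P|/(2m)$. Call a piece \emph{complete} if all $D$ labels occur among its points of $U$. If a line had $D$ complete pieces, we could take a point with label $i$ from the $i$-th of them. So every line has fewer than $D$ complete pieces, and
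\begin{equation}\label{eq:complete}
\sum_{J\text{ complete}}F_1(J)\le2Mq^2\cdot D\cdot q=2q^2|P|\,D/B .
\end{equation}

If label $i$ is missing from a piece $J$, the orthogonality of characters gives $\sum_\chi\chi(i)F_\chi(J)=0$. Hence $F_1(J)^2\le D\sum_{\chi\ne1}F_\chi(J)^2$. By Lemma~\ref{lem:moment}, the sum of $F_1(J)^2$ over the incomplete pieces is at most $2D^2q^{5/2}|U|$. There are $2q|P|$ pieces and $|U|\le|P|$, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:incomplete}
\sum_{J\text{ incomplete}}F_1(J)\le\bigl(2q|P|\cdot2D^2q^{5/2}|U|\bigr)^{1/2}\le2Dq^{7/4}|P| .
\end{equation}

Each point of $U$ lies on exactly $q^2$ pieces, so $\sum_JF_1(J)=q^2|U|$. Adding \eqref{eq:complete} and \eqref{eq:incomplete} and dividing by $q^2|P|$ gives
\[
\frac{|U|}{|P|}\le\frac{2D}B+\frac{2D}{q^{1/4}}=\frac{4D}{B}=\frac1{2m}.
\]
This proves Lemma~\ref{lem:key}. \qed

\section{Hardness and Integrality Gap for VC-SNDP}\label{sec:final}

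\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:pb} and then Theorem~\ref{thm:vc} to an instance of \MM{} of size $N$. In the node-weighted case, give weight one to the link nodes. In the edge-weighted case, give weight one to one of the two edges at each link node. All other weights are zero. A feasible set $Z$ gives a network of weight at most $|Z|$. Conversely, the switches whose links are fully present in a feasible network form a feasible set, of size at most the weight of the network. So an $\alpha$-approximation for these instances gives a $2\alpha$-approximation for \MM. The instances satisfy (a) by Theorem~\ref{thm:vc}(ii).

For (b), let $n_0=|V(G)|+|E(G)|$. Replace each link node by a path with $n_0$ nodes, and give every node, or every edge, weight one. A feasible set $Z$ is non-empty, and it gives a network of weight at most $n_0+(n_0+1)|Z|\le3n_0|Z|$. A feasible network of weight $\omega$ fully contains at most $\omega/n_0$ of the subdivided links, and their switches form a feasible set. So an $\alpha$-approximation gives a $6\alpha$-approximation for \MM.

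In both cases $n\le N^{O(1)}$. The theorem now follows from Theorem~\ref{thm:mmsa}, with $C=C_0+1$ and $\delta$ sufficiently small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take the \MM{} instance with one variable and one constraint, consisting of $D$ copies of the term $\{1\}$. Apply the two reductions with the weights of case (a). There are at most $K$ switches. Every tight path contains $D$ of them, so the LP value is at most $K/D$ by Theorem~\ref{thm:vc}(iii). Every solution of the \MM{} instance has size one, so every feasible network has weight at least $K/2$ by Theorem~\ref{thm:pb}(ii). The gap is at least $D/2$, and $n\le D^{O(1)}$.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

With node weights and $k\le2$, planarity improves the approximability of \VC{} from logarithmic to constant \cite{CEV}. We have shown that for unrestricted requirements the planar problem is as hard as \MM, up to a constant factor and a polynomial increase in size. Any stronger hardness for \MM{} transfers at once. In particular, our polynomial hardness factor is conditional only because the corresponding bound for \MM{} is. We have not optimized the size of the construction, and the exponents that it gives are small. It would be interesting to determine the exponent of $k$ in the planar integrality gap.

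In our instances $k$ is a power of $n$, so they say nothing about fixed $k$. They also give no lower bound for \EC{} or \Elem, because Lemma~\ref{lem:lift} needs the terminals of other demands to have unit capacity. Finally, each of our demands uses both of its terminals to select a pair of boundary vertices, and there are no requirements between terminals of different demands. The reduction therefore does not apply to the rooted and subset versions of \VC, about which \cite{CEV} also asks. Do these two problems have polylogarithmic approximations in planar graphs?

\appendix
\section{Proof of Theorem~\ref{thm:mmsa}}\label{app}

Consider a PCP verifier for 3SAT instances of size $n$ that has perfect completeness, uses $O(\log n)$ random bits, and reads $O(\log n)$ bits of the proof in total. Let $\kappa$ bound its number of queries, and let $s$ be its soundness error. Dinur, Harsha and Kindler \cite{DHK15} construct such a verifier with
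\[
\kappa=(\log\log n)^{O(1)}\qquad\text{and}\qquad s\le n^{-1/(\log\log n)^{O(1)}} .
\]
This is their main construction, before the final step of sequential repetition. The Sliding Scale Conjecture \cite{BGLR}, in the range of polynomially small error, asserts that there is such a verifier with $\kappa=O(1)$ and $s\le n^{-\Omega(1)}$.

We follow Dinur and Safra \cite{DS}. Let $m$ be the number of random strings, and let $w_i$ be the number of them that query position $i$. For each position $i$ and each symbol, create a group of $w_i$ variables. Each random string gives one constraint. It has one term for each accepting answer to its queries, namely the union of the corresponding groups. We may assume that every random string has an accepting answer, since otherwise the input is unsatisfiable. The instance has polynomial size. If the input is satisfiable, a correct proof gives a solution of size $\sum_iw_i\le\kappa m$.

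Suppose instead that the input is unsatisfiable and that there is a solution of size $g\kappa m$. Let $A_i$ be the set of symbols whose group at position $i$ is entirely in the solution. Then $\sum_iw_i|A_i|\le g\kappa m$. So for at least half of the random strings, all queried positions satisfy $|A_i|\le2g\kappa$. Choose the symbol at each queried position $i$ independently and uniformly from $A_i$. Each of those random strings then accepts with probability at least $(2g\kappa)^{-\kappa}$. Hence $s\ge\frac12(2g\kappa)^{-\kappa}$, that is,
\[
g\ge\frac{(2s)^{-1/\kappa}}{2\kappa}.
\]
This is $n^{1/(\log\log n)^{O(1)}}$ for the first verifier and $n^{\Omega(1)}$ for the second. Since the instance has size $N\le n^{O(1)}$, both claims follow. \qed

\end{document}
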